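\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\omin}[1]{\mathop{#1\mbox{-}\mathrm{min}}}
\newcommand{\omax}[1]{\mathop{#1\mbox{-}\mathrm{max}}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Sharp uniform estimates for order statistics\\ of log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered log-concave random vector in $\R^n$ whose correlation
matrix has operator norm $L$. For $k\le n$ let $q_k$ solve
$\sum_i\PP\{|X_i|\le q_k\}=k-1/2$. We prove that
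$$
 \frac{c\,q_k}{\ln(eL)}\le \E\omin{k}_{1\le i\le n}|X_i|\le C L\,q_k
$$
with absolute constants, together with deviation inequalities on both sides.
The dependence on $L$ and both rates of decay are optimal. The case $L=1$
answers a question of Lata{\l}a and Strzelecka. For example, for isotropic $X$
and $k\le n/2$ the expectation is of order $k/n$, where the known upper bound
was $C(k/n+n^{-1/6})$. We also find its exact asymptotics for $k=o(n)$.
\end{abstract}

\section{Introduction}

This paper gives two-sided estimates for all order statistics of an arbitrary
centered log-concave vector. We write $\omin{k}_i a_i$ and $\omax{k}_i a_i$ for
the $k$-th smallest and the $k$-th largest of the numbers $a_1,\dots,a_n$.
The classical theory \cite{DN} deals mainly with independent identically
distributed samples. Questions from convex geometry and from nonlinear
approximation \cite{MZ,LT1} lead to coordinates which are dependent and have
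different scales.

Gordon, Litvak, Sch\"utt and Werner \cite{GLSW2}, continuing their work
\cite{GLSW1}, considered i.i.d.\ variables $\xi_i$ for which
$N(t)=-\ln\PP\{|\xi_1|>t\}$ is convex. For $0<x_1\le\dots\le x_n$ and
$k\le n/2$ they proved that
\begin{equation}\label{glsw}
 c\,A_k\le\E\omin{k}_{i}|x_i\xi_i|\le C\,C_N\ln(k+1)\,A_k,
 \qquad
 A_k=\max_{j\le k}\big\|(1/x_i)_{i=j}^n\big\|^{-1}_{\frac{2e}{k-j+1}N},
\end{equation}
where $C_N=\max\{N(1),1/N(1)\}$. They also estimated $\omax{k}$ in a restricted
range of $k$, again with logarithmic losses.

Later work identified the right quantity. For a random vector $X$ in $\R^n$
define $q_k=q_k(X)$ by
\begin{equation}\label{quant}
 \sum_{i=1}^n\PP\{|X_i|\le q_k\}=k-\frac12 .
\end{equation}
Litvak and Tikhomirov \cite{LT2} showed that for independent coordinates, under
a mild regularity condition, the median of $\omin{k}_i|X_i|$ is equivalent to
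$q_k$. Lata{\l}a and Strzelecka \cite{LS} studied centered log-concave vectors
with uncorrelated coordinates. They proved that $\E\omin{k}_i|X_i|\ge cq_k$,
and they proved the reverse inequality for unconditional vectors. For a general
isotropic log-concave vector and $k\le n/2$ they obtained
$$
 c\,\frac kn\le\E\omin{k}_i|X_i|\le C\Big(\frac kn+n^{-1/6}\Big).
$$
They asked \cite[Question 2]{LS} whether unconditionality can be dropped, and
in particular whether the last expectation is always of order $k/n$.

Here we show that the answer is yes. Moreover, we make no assumption on the
correlations. If $L$ is the norm of the correlation matrix of a centered
log-concave vector $X$, then for all $1\le k\le n$
$$
 \frac{c}{\ln(eL)}\,q_k\le\E\omin{k}_i|X_i|\le CL\,q_k ,
$$
and neither factor can be improved. The result extends to concave functions
of the $|X_i|$, and so covers the setting of \eqref{glsw}. As an application,
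the Karhunen--Lo\`eve basis is optimal up to an absolute constant for nonlinear
approximation of every centered log-concave vector. For Gaussian vectors this
is the main result of \cite{LT1}. Section~\ref{main} contains the statements.

We use the recent solution of the Kannan--Lov\'asz--Simonovits conjecture
\cite{BKL}. Applied to a smoothed count of the coordinates of an isotropic
vector that lie in $[-t,t]$, it bounds the variance by $Cn/t$, while the mean
is of order $nt$. This is useful only for $t\gg n^{-1/3}$, and we have to reach
$t\approx1/n$. So we inspect the coordinates one at a time. The outcomes of the
previous inspections cut the space into convex cells, and on each cell the
conditional law is again log-concave. (Conditioning on convex sets was used by
Lata{\l}a \cite{La} for large order statistics.) Our main lemma says that, as
long as there are not too many cells, a fixed proportion of the coordinates
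still have a conditional density bounded below near zero. Thus information
on scale one gives information on all smaller scales.

Throughout, $c,C,c_0,C_0,\dots$ are positive absolute constants, and $c$ and $C$
may change from line to line. We write $a\approx b$ if $ca\le b\le Ca$. The
Euclidean norm is denoted by $|\cdot|$ and the cardinality of a set $A$ by $\#A$.

\section{Preliminaries. Log-concave vectors}

A random vector is log-concave if it has a log-concave density on some affine
subspace. Linear images of such a vector are log-concave, and so is its
conditional law on a convex set of positive probability. We always assume that
$\sigma_i^2=\Var X_i>0$ for all $i$, and we put
$$
 L(X)=\big\|\Cov(X_1/\sigma_1,\dots,X_n/\sigma_n)\big\|_{op}\in[1,n].
$$
Deleting coordinates does not increase $L(X)$, and $L(X)=1$ exactly when the
coordinates are uncorrelated. We call a vector {\it normalized} if it is
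centered and log-concave and all $\sigma_i=1$. It is isotropic if in addition
$L=1$. For centered log-concave $X$ the function
$t\mapsto\sum_i\PP\{|X_i|\le t\}$ is continuous and increases strictly until it
reaches $n$, so \eqref{quant} has a unique solution. As in \cite{GLSW2}, for an
increasing function $H$, convex or not, we put
$\|x\|_H=\inf\{\rho>0:\sum_iH(|x_i|/\rho)\le1\}$.

Let $Y$ be a log-concave variable with mean $b$, variance $\tau^2>0$ and density
$g$. Then $g\le1/\tau$, and $\PP\{Y\ge b\}$ and $\PP\{Y\le b\}$ are at least
$1/e$ \cite[Lemmas 5.4 and 5.5]{LV}. The first fact gives
\begin{equation}\label{dens1}
 \PP\{|Y|\le t\}\le 2t/\tau,\qquad \E\min\{|Y|,\tau\}\ge\tau/4 .
\end{equation}
Further, $\PP\{\tau/10\le Y-b\le4\tau\}\ge 1/e-1/10-1/16>1/5$. So
$g\ge1/(20\tau)$ somewhere to the right of $b+\tau/10$, and likewise to the left
of $b-\tau/10$. By log-concavity,
\begin{equation}\label{dens2}
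 g\ge\frac1{20\tau}\quad\mbox{on }\ [\,b-\tau/10,\ b+\tau/10\,].
\end{equation}
If $b=0$, it follows that $\PP\{|Y|\le t\}\ge t/(200\tau)$ for $t\le2\tau$.
Also $\PP\{|Y|\le2\tau\}\ge3/4$. Hence, for centered log-concave $X$ and
normalized $Z$,
\begin{equation}\label{qest}
 q_1(X)\le100\Big(\sum_i1/\sigma_i\Big)^{-1},\qquad
 \frac{k}{4n}\le q_k(Z)\le\frac{200k}{n}\quad(k\le n/2).
\end{equation}

We need two deeper results. The first is the Kannan--Lov\'asz--Simonovits
inequality, proved by Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL} using a
criterion of Song and Zhang (see also \cite{BK}). There is an absolute constant
$\kappa\ge1$ such that for every log-concave $Z$ and every Lipschitz function $f$
\begin{equation}\label{kls}
 \Var f(Z)\le\kappa\,\|\Cov Z\|_{op}\ \E|\nabla f(Z)|^2 .
\end{equation}
(If $Z$ lies in a proper subspace, one restricts $f$ to it.) By the theorem of
Gromov and Milman \cite{GM}, it follows that if $Z$ is normalized,
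$L(Z)\le L$, and $f$ is $1$-Lipschitz, then
\begin{equation}\label{conc}
 \E\exp\Big(\frac{|f(Z)-\E f(Z)|}{C_0\sqrt L}\Big)\le2 .
\end{equation}

The second is the dilation inequality of Nazarov, Sodin and Volberg \cite{NSV},
in the form given in \cite{BN}. Let $Z$ be log-concave, let $B\subset A$ be
closed sets and let $0<\gamma<1$. Suppose that on every segment which meets $B$
the complement of $A$ occupies at most a fraction $\gamma$ of the length. Then
\begin{equation}\label{nsv}
 \PP\{Z\in A\}\ge\PP\{Z\in B\}^\gamma .
\end{equation}
Let $s>1$. If an affine function has modulus at least $t$ at some point of a
segment, then it has modulus less than $t/s$ on at most a fraction $2/(s+1)$ of
the segment. Thus every non-constant log-concave variable $Y$ satisfies
\begin{equation}\label{dil}
 \PP\{|Y|>t/s\}\ge\PP\{|Y|>t\}^{2/(s+1)},\qquad t>0,\ s\ge1 .
\end{equation}

\section{The main results}\label{main}

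We state the estimates for $\omin{k}$. They hold for every $k$, so they also
cover $\omax{k}=\omin{(n-k+1)}$.

\begin{theo}\label{T1}
Let $X$ be a centered log-concave vector in $\R^n$, let $L=L(X)$ and let
$1\le k\le n$. Then for every $s\ge1$
\begin{align}
 \PP\Big\{\omin{k}_i|X_i|>CLs\,q_k\Big\}&\le e^{-\sqrt s},\label{up}\\
 \PP\Big\{\omin{k}_i|X_i|\le\frac{q_k}{Cs\ln(eL)}\Big\}&\le\frac1s .\label{low}
\end{align}
Consequently, for every $p\ge1$,
\begin{equation}\label{mom}
 \frac{c}{\ln(eL)}\,q_k\le\Big(\E\omin{k}_i|X_i|^p\Big)^{1/p}\le Cp^2L\,q_k .
\end{equation}
\end{theo}

\noindent{\bf Remark.} For uncorrelated coordinates we get
$\E\omin{k}_i|X_i|\approx q_k$. By \eqref{qest} this is of order $k/n$ if $X$
is isotropic and $k\le n/2$. Section~\ref{examples} shows that each of
$L$, $\ln(eL)$, $\sqrt s$, $1/s$ and $p^2$ is of the right order, and that the
centering is needed.

\medskip

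The next theorem includes variables for which only the tails are log-concave.

\begin{theo}\label{T2}
Let $X$ be as in Theorem~\ref{T1}. Let $N_i:[0,\infty)\to[0,\infty)$ be convex
and strictly increasing with $N_i(0)=0$, and put $Y_i=N_i^{-1}(|X_i|)$. Then
\eqref{up}, \eqref{low} and \eqref{mom} hold for $Y$, with $q_k=q_k(Y)$ and
$L=L(X)$.

In particular, let $\xi_i$ be i.i.d.\ with $F(t)=\PP\{|\xi_i|>t\}=e^{-N(t)}$ for
such a function $N$. Put $G=1-F$ and $\tilde F(t)=F(1/t)$. Then for all
$x_1,\dots,x_n>0$ and all $1\le k\le n$
$$
 \E\omin{k}_i|x_i\xi_i|\approx\big\|(1/x_i)_{i=1}^n\big\|^{-1}_{G/(k-1/2)},
 \qquad
 \E\omax{k}_i|x_i\xi_i|\approx\|x\|_{\tilde F/(k-1/2)} .
$$
\end{theo}

\noindent{\bf Remark.} Compared with \eqref{glsw}, there is no $\ln(k+1)$, no
$C_N$ and no restriction on $k$. For independent variables this is essentially
known, since \cite{LT2} gives the statement for medians. The expression $A_k$
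has to be changed (cf.\ \cite{LT1}). Indeed, if $N(t)=t$, $x_1=\dots=x_k=1$
and the other $x_i$ tend to infinity, then $A_k\to1/(2e)$, while the
expectation tends to $\sum_{j\le k}1/j$.

\medskip

When many coordinates compete for the $k$ smallest places, the constant can be
found as well. It is the same as for independent coordinates.

\begin{theo}\label{T3}
For every $\eps>0$ there is $\gamma>0$ with the following property. Let $X$ be a
centered log-concave vector with uncorrelated coordinates, and let $f_i$ be the
log-concave density of $X_i$. If $k\max_if_i(0)\le\gamma\sum_if_i(0)$, then
$$
 \frac{(1-\eps)\,k}{2\sum_if_i(0)}\le\E\omin{k}_i|X_i|
 \le\frac{(1+\eps)\,k}{2\sum_if_i(0)} .
$$
\end{theo}

For isotropic $X$ we have $1/20\le f_i(0)\le1$, so this applies whenever
$k=o(n)$. We end this section with two applications.

\begin{cor}\label{KL}
Let $X$ be a centered log-concave vector with uncorrelated coordinates, and let
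$Y=OX$ with $O$ orthogonal. Then for all $k\le n$
$$
 \E\sum_{j=1}^k\omin{j}_iX_i^2\le C\,\E\sum_{j=1}^k\omin{j}_iY_i^2 .
$$
\end{cor}

The two expectations are the mean square errors made by keeping the $n-k$
largest coefficients in the Karhunen--Lo\`eve basis and in another orthonormal
basis. Mallat and Zeitouni \cite{MZ} conjectured that $C=1$ for Gaussian $X$.
We do not address that conjecture.

\begin{cor}\label{sym}
Let $X$ be a centered log-concave vector with uncorrelated coordinates. Let
$\|\cdot\|$ be a norm invariant under permutations and sign changes of the
coordinates. Then $\E\|X\|\approx\|(q_1,\dots,q_n)\|$.
\end{cor}

In particular, $\E\|X\|$ changes only by a bounded factor if the coordinates
are replaced by independent copies. This was asked in \cite[Question 1]{LS}.
It is a fairly direct consequence of \eqref{kls} and the estimates in \cite{LS}.

\section{$k$-min from above}

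We begin with a comparison between log-concave and Gaussian suprema, in the
spirit of \cite{EL}. We need it for sets of exponential size, where no
logarithmic loss is allowed.

\begin{lem}\label{width}
Let $Z$ be a normalized vector in $\R^d$ with $L(Z)\le L$, and let $T$ be a
finite subset of the Euclidean unit ball. Then
$$
 \E\max_{\theta\in T}\langle\theta,Z\rangle\le2\,\big(2\kappa L d\ln\#T\big)^{1/4}.
$$
\end{lem}

\pf Let $h(x)=\max_{\theta\in T}\langle\theta,x\rangle$ and let $\Gamma$ be a
standard Gaussian vector. For $\lambda>0$ put $\phi(x)=\E h(x+\lambda\Gamma)$.
The function $\phi$ is smooth and convex, $h\le\phi$, and
$\phi(0)\le\lambda\sqrt{2\ln\#T}$. Gaussian integration by parts gives
$\partial_j\partial_i\phi(x)=\lambda^{-1}\E\,\Gamma_j\,\partial_ih(x+\lambda\Gamma)$.
Since the $\Gamma_j$ are orthonormal, Bessel's inequality gives
$$
 \sum_{i,j}\big(\partial_j\partial_i\phi(x)\big)^2
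 \le\lambda^{-2}\,\E|\nabla h(x+\lambda\Gamma)|^2\le\lambda^{-2}.
$$
Therefore, by \eqref{kls},
$$
 \E\langle Z,\nabla\phi(Z)\rangle=\sum_i\Cov\big(Z_i,\partial_i\phi(Z)\big)
 \le\Big(d\sum_i\Var\partial_i\phi(Z)\Big)^{1/2}\le\frac{\sqrt{\kappa Ld}}{\lambda}.
$$
By convexity $h(x)\le\phi(x)\le\phi(0)+\langle x,\nabla\phi(x)\rangle$. Hence
$\E h(Z)\le\lambda\sqrt{2\ln\#T}+\sqrt{\kappa Ld}/\lambda$, and we optimize in
$\lambda$.
\eop

From now on $\delta\in(0,1/10]$ is a fixed absolute constant such that
\begin{equation}\label{delta}
 2(2\kappa\delta)^{1/4}+2C_0\delta\le10^{-4}.
\end{equation}
The following lemma is the main step.

\begin{lem}\label{cells}
Let $Z$ be a normalized vector in $\R^d$ with $L(Z)\le L$ and
$d\ge L/\delta^2$. Let $\R^d$ be partitioned into at most $e^{\delta d/L}$ convex
Borel sets, called cells. Let $w\ge0$ be constant on each cell, and assume that
$$
 \E w(Z)=1,\qquad w\le\exp\big(\delta\sqrt{d/L}\,\big).
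$$
Then at least $d/40$ indices $j$ satisfy
$$
 \E\,w(Z){\bf 1}_{\{|Z_j|\le r\}}\ge c_0r\quad\mbox{for all }r\in[0,1],
 \qquad c_0=1/128000 .
$$
\end{lem}

\pf Let $f$ be $1$-Lipschitz. We apply Jensen's inequality with respect to the
probability $w(Z)\,d\PP$ and use \eqref{conc}. Since $\delta\sqrt{d/L}\ge1$,
this gives
\begin{equation}\label{tilt}
 \big|\E w(Z)f(Z)-\E f(Z)\big|\le C_0\sqrt L\,\big(\delta\sqrt{d/L}+\ln2\big)
 \le2C_0\delta\sqrt d .
\end{equation}
We ignore cells of probability zero. Choose a cell $K$ at random with
probability $\nu(K)=\E w(Z){\bf 1}_K(Z)$, and independently choose $j$ uniformly
in $\{1,\dots,d\}$. We write ${\rm Av}$ for the average over $(K,j)$. Conditioned
on $Z\in K$, the variable $Z_j$ has a log-concave density. Let $b$, $\tau$ and
$v$ be its mean, standard deviation and first absolute moment. These are
functions of $(K,j)$.

Let $m_K=\E(Z\mid Z\in K)$. Let $T$ consist of the vectors $\theta_K=m_K/|m_K|$,
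with $\theta_K=0$ if $m_K=0$. Since $w$ is constant on cells,
$$
 \sum_K\nu(K)|m_K|=\sum_K\E\,w(Z){\bf 1}_K(Z)\langle\theta_K,Z\rangle
 \le\E\,w(Z)\max_{\theta\in T}\langle\theta,Z\rangle .
$$
By Lemma~\ref{width}, \eqref{tilt} and \eqref{delta}, the right hand side is at
most $10^{-4}\sqrt d$. The Cauchy--Schwarz inequality then gives
${\rm Av}\,|b|\le10^{-4}$.

Next we apply \eqref{tilt} to the $1$-Lipschitz functions
$d^{-1/2}\sum_j|z_j|$ and $d^{-1/2}\sum_j\min\{|z_j|,1\}$. Using
$\E|Z_j|\le1$, \eqref{dens1} and the concavity of $\min\{\cdot,1\}$, we get
$$
 {\rm Av}\,v\le2,\qquad {\rm Av}\min\{v,1\}\ge\frac14-10^{-4}\ge\frac15 .
$$
Thus $v\ge1/10$ with probability at least $1/10$, while each of the events
$v>80$ and $|b|>1/250$ has probability at most $1/40$. Call the pair $(K,j)$
good if
$$
 1/10\le v\le80\quad\mbox{and}\quad|b|\le1/250 .
$$
A pair is good with probability at least $1/20$. For a good pair we have
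$\tau\ge v-|b|\ge20|b|$, and $\tau\le4v\le320$ by \eqref{dens1}. So the
interval in \eqref{dens2} contains $[-\tau/20,\tau/20]$, and for $r\le1$
$$
 \PP\{|Z_j|\le r\mid Z\in K\}\ge\frac1{10}\min\Big\{\frac r\tau,\frac1{20}\Big\}
 \ge\frac r{3200}.
$$
Finally, there are at least $d/40$ indices $j$ for which the cells $K$ with
$(K,j)$ good have total $\nu$-measure at least $1/40$. Summing the last
inequality over these cells, with weights $\nu(K)$, completes the proof.
\eop

We now count the small coordinates. Put $c_1=c_0\delta^2/8$.

\begin{prop}\label{count}
Let $Z$ be a normalized vector in $\R^n$ with $L(Z)\le L$. Let
$1\ge r_1\ge\dots\ge r_n>0$ and $S=\#\{i:|Z_i|\le r_i\}$. Let $m$ be an integer
with $L/\delta^2\le m\le n$, and put $u=L^{-1}\sum_{i\ge m}r_i$. Then
$$
 \PP\{S\le c_1u\}\le\exp\big(-c_1\min\{u,\sqrt{m/L}\,\}\big).
$$
\end{prop}

\pf Let $\lambda=\min\{1,u^{-1}\sqrt{m/L}\}$. By Markov's inequality it is enough
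to show that $\E e^{-\lambda S}\le e^{-2c_1\lambda u}$. Since
$2c_1\lambda u\le\delta\sqrt{m/L}$, we may assume that
\begin{equation}\label{assume}
 \E e^{-\lambda S}\ge\exp\big(-\delta\sqrt{m/L}\,\big).
\end{equation}
Let $D=\lceil L/\delta^2\rceil$ and $d_\ell=m+(\ell-1)D$. We consider all
$\ell\ge1$ with $d_\ell\le n$. We choose inductively distinct non-random indices
$j_\ell\le d_\ell$ such that the variables $S_0=0$ and
$S_\ell=\#\{p\le\ell:|Z_{j_p}|\le r_{j_p}\}$ satisfy
\begin{equation}\label{step}
 \E e^{-\lambda S_\ell}\le\big(1-c_0\lambda r_{d_\ell}/2\big)\,\E e^{-\lambda S_{\ell-1}} .
\end{equation}

Suppose that $j_1,\dots,j_{\ell-1}$ have been chosen. Let $d=d_\ell$, so that
$d\ge\ell L/\delta^2$. Cut $\R^d$ into $3^{\ell-1}\le e^{\delta d/L}$ convex
cells by recording, for each $p<\ell$, whether $z_{j_p}$ lies to the left of,
inside, or to the right of $[-r_{j_p},r_{j_p}]$. The weight
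$$
 w=e^{-\lambda S_{\ell-1}}/\,\E e^{-\lambda S_{\ell-1}}
$$
is a function of $(Z_1,\dots,Z_d)$ which is constant on the cells. Since
$S_{\ell-1}\le S$, assumption \eqref{assume} gives $w\le\exp(\delta\sqrt{d/L})$.
So Lemma~\ref{cells} applies. As $d/40>\ell-1$, it provides an index $j\le d$ that
has not been used, and we set $j_\ell=j$. Then
$$
 \frac{\E e^{-\lambda S_\ell}}{\E e^{-\lambda S_{\ell-1}}}
 =1-(1-e^{-\lambda})\,\E\,w{\bf 1}_{\{|Z_j|\le r_j\}}\le1-\frac\lambda2\,c_0r_{d},
$$
which is \eqref{step}.

Since the $r_i$ decrease and $D\le2L/\delta^2$, we have
$\sum_\ell r_{d_\ell}\ge D^{-1}\sum_{i\ge m}r_i\ge\delta^2u/2$. Multiplying the
inequalities \eqref{step} and using $S\ge S_\ell$, we obtain
$\E e^{-\lambda S}\le e^{-c_0\delta^2\lambda u/4}=e^{-2c_1\lambda u}$.
\eop

In the next lemma the intervals may be longer than one.

\begin{lem}\label{long}
Let $Z$ be a normalized vector in $\R^n$ with $L(Z)\le L$. Let $0<\rho_i\le1$ and
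$R=\sum_i\rho_i\ge L$. Then for every $s\ge s_0:=2/c_1$
$$
 \PP\Big\{\#\{i:|Z_i|\le s\rho_i\}\le\frac R{8L}\Big\}\le2\exp\big(-c\sqrt{sR/L}\,\big).
$$
\end{lem}

\pf We may assume that $\rho_1\ge\dots\ge\rho_n$. Let $m_0=\lceil sR/64\rceil$.
Then $m_0\le sR/32$, $m_0\ge R/4$ and $m_0\ge L/\delta^2$. We consider two cases.

\smallskip\noindent{\it Case 1: there is $m\le n$ with $R/4\le m\le m_0$ and
$\rho_m\ge\sqrt{R/(sm)}$.}
We have $R/(8L)\le m/2$. So on the event in question at least $m/2$ of the
numbers $|Z_1|,\dots,|Z_m|$ exceed $\sqrt{sR/m}$, and therefore
$|(Z_1,\dots,Z_m)|\ge\sqrt{sR/2}$. The mean of this norm is at most
$\sqrt m\le\frac14\sqrt{sR/2}$, and \eqref{conc} gives the estimate.

\smallskip\noindent{\it Case 2: there is no such $m$.} Then
$$
 \sum_{i<m_0,\ i\le n}\rho_i\le\frac R4+\sqrt{\frac Rs}\sum_{i<m_0}\frac1{\sqrt i}
 \le\frac R4+2\sqrt{\frac{R(m_0-1)}s}\le\frac R2 .
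$$
Hence $m_0\le n$ and $\sum_{i\ge m_0}\rho_i\ge R/2$. Moreover
$s\rho_{m_0}<\sqrt{sR/m_0}\le8$. We apply Proposition~\ref{count} with $m=m_0$
and $r_i=\min\{1,s\rho_i\}$. For $i\ge m_0$ we have $r_i\ge s\rho_i/8$, so
$u\ge sR/(16L)$. Thus $c_1u\ge R/(8L)$ and
$\min\{u,\sqrt{m_0/L}\}\ge\frac18\sqrt{sR/L}$, as required.
\eop

Both deviation inequalities are proved by dividing the coordinates into two
groups, as in \cite{LT2,LS}. Write $q=q_k$. For a partition
$\{1,\dots,n\}=I\cup J$ and $t>0$ put
\begin{align*}
 a&=\sum_{i\in I}\PP\{|X_i|>q\},& U&=\#\{i\in I:|X_i|>t\},\\
 b&=\sum_{i\in J}\PP\{|X_i|\le q\},& V&=\#\{i\in J:|X_i|\le t\}.
\end{align*}
By \eqref{quant} we have $\#I-a+b=k-1/2$. Hence
\begin{equation}\label{split}
 \#\{i:|X_i|\le t\}=k-\tfrac12+(V-b)-(U-a).
\end{equation}

\noindent{\bf Proof of \eqref{up}.} Let $s\ge s_0$, $t=16Lsq$ and
$I=\{i:\sigma_i\le16Lq\}$. If $\omin{k}_i|X_i|>t$, then by \eqref{split} either
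$U\ge a+1/4$ or $V\le b-1/4$.

For $i\in I$, Chebyshev's inequality gives $\PP\{|X_i|>32Lq\}\le1/4$. So by
\eqref{dil}
$$
 \PP\{|X_i|>t\}\le\PP\{|X_i|>32Lq\}^{(s+2)/4}\le4^{-(s-2)/4}\,\PP\{|X_i|>q\}.
$$
Thus $\E U\le4^{-(s-2)/4}a$, and $\PP\{U\ge a+1/4\}\le4^{-(s-2)/4}$.

The second alternative can occur only if $b\ge1/4$. For $i\in J$ put
$Z_i=X_i/\sigma_i$ and $\rho_i=16Lq/\sigma_i<1$, and let $R=\sum_{i\in J}\rho_i$.
By \eqref{dens1} we have $b\le R/(8L)$, and in particular $R\ge2L$. Since
$V=\#\{i\in J:|Z_i|\le s\rho_i\}$, Lemma~\ref{long} gives
$\PP\{V\le b\}\le2e^{-c\sqrt s}$.

Altogether $\PP\{\omin{k}_i|X_i|>16Lsq\}\le4e^{-c\sqrt s}$ for $s\ge s_0$.
Replacing $s$ by a large absolute multiple of $s$ gives \eqref{up}.
\eop

\section{$k$-min from below}

We need two lemmas. The argument for the first one is taken from
\cite[Section 2]{LS}.

\begin{lem}\label{dist}
Let $X$ be log-concave with $L(X)\le L$ and $\sigma_i\le\sigma$ for all $i$.
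Suppose that with probability at least $1/2$ fewer than $m$ of the numbers
$|X_i|$ exceed $t$. Then for every $u>0$
$$
 \E\big(\#\{i:|X_i|>t+u\}-m\big)_+\le2\kappa L\sigma^2/u^2 .
$$
\end{lem}

\pf Let $f$ be the Euclidean distance to the set of vectors having fewer than
$m$ coordinates of modulus greater than $t$. Then
$u^2(\#\{i:|x_i|>t+u\}-m)_+\le f(x)^2$. Since $\PP\{f(X)>0\}\le1/2$, we have
$(\E f(X))^2\le\frac12\E f(X)^2$. Hence, by \eqref{kls},
$\E f(X)^2\le2\Var f(X)\le2\kappa L\sigma^2$.
\eop

\begin{lem}\label{dilmax}
Let $X$ be log-concave in $\R^n$, $2\ell\le n$, $t>0$ and $s>4$. Then
$$
 \PP\Big\{\omax{\ell}_i|X_i|\ge t/s\Big\}\ge\PP\Big\{\omax{(2\ell)}_i|X_i|\ge t\Big\}^{4/s}.
$$
\end{lem}

\pf Consider a segment through a point at which $2\ell$ coordinates have modulus
at least $t$. Each of these coordinates has modulus less than $t/s$ on at most a
fraction $2/s$ of the segment. Wherever $\omax{\ell}_i|x_i|<t/s$, more than $\ell$
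of them have modulus less than $t/s$. This happens on at most a fraction $4/s$
of the segment, so \eqref{nsv} applies.
\eop

\noindent{\bf Proof of \eqref{low}.} Let $s>24$, $t=q/s$ and
$p_i=\PP\{|X_i|>q\}$. Put $\eta=(5000\kappa L)^{-2}$ and $I=\{i:p_i\le\eta\}$.
If $\omin{k}_i|X_i|\le t$, then by \eqref{split} either $V\ge b+1/4$ or
$U\le a-1/4$.

For $i\in J$, by \eqref{dil} and the convexity of $-\ln p$ on $[\eta,1]$,
$$
 \PP\{|X_i|\le t\}\le1-p_i^{2/(s+1)}\le\frac2s\ln\frac1{p_i}
 \le\frac{4\ln(1/\eta)}s\,(1-p_i).
$$
By Markov's inequality, $\PP\{V\ge b+1/4\}\le4\ln(1/\eta)/s$.

The second alternative can occur only if $a\ge1/4$. In this case let
$\ell=\lceil a\rceil\le4a$, and note that $\#I\ge a/\eta\ge2\ell$. We claim that
\begin{equation}\label{claim}
 \PP\Big\{\omax{(2\ell)}_{i\in I}|X_i|>q/6\Big\}>\frac12 .
\end{equation}
Suppose not. For $i\in I$ we have $\PP\{|X_i|\le q\}\ge1/2$, so $\sigma_i\le4q$
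by \eqref{dens1}. Lemma~\ref{dist} gives
$$
 \sum_{i\in I}\PP\{|X_i|>q/3\}\le2\ell+1152\,\kappa L\le(8+4608\,\kappa L)\,a .
$$
But by \eqref{dil} this sum is at least
$\sum_{i\in I}\sqrt{p_i}\ge a/\sqrt\eta=5000\,\kappa La$. This contradiction
proves \eqref{claim}.

The $X_i$ have no atoms, so Lemma~\ref{dilmax} and \eqref{claim} give
$\PP\{U\ge\ell\}\ge2^{-24/s}\ge1-24/s$. Hence
$$
 \PP\Big\{\omin{k}_i|X_i|\le q/s\Big\}\le\frac{24+4\ln(1/\eta)}s\le\frac{C\ln(eL)}s ,
$$
which is equivalent to \eqref{low}.
\eop

\noindent{\bf Proof of Theorem~\ref{T1}.} Only \eqref{mom} is left. The lower
estimate follows from \eqref{low} with $s=2$. The upper estimate follows from
\eqref{up}, since $\int_0^\infty ps^{p-1}e^{-\sqrt s}ds=\Gamma(2p+1)\le(Cp^2)^p$.
\eop

\noindent{\bf Proof of Theorem~\ref{T2}.} Let $q=q_k(Y)$ and $X_i'=X_i/N_i(q)$.
Then $q_k(X')=1$ and $L(X')=L$. For $s\ge1$, convexity gives $N_i(sq)\ge sN_i(q)$
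and $N_i(q/s)\le N_i(q)/s$. So $Y_i>sq$ implies $|X_i'|>s$, and $Y_i\le q/s$
implies $|X_i'|\le1/s$. Thus \eqref{up} and \eqref{low} pass from $X'$ to $Y$,
and \eqref{mom} follows as before.

For the second part take $N_i(t)=N(t/x_i)$, and let the $X_i$ be independent and
symmetric with $\PP\{|X_i|>t\}=e^{-t}$. Then $Y$ has the law of
$(|x_i\xi_i|)_{i\le n}$, and the two expressions in the statement equal
$q_k(Y)$ and $q_{n-k+1}(Y)$.
\eop

\section{The uncorrelated case}

We use one more standard fact. Isotropic log-concave densities $g$ on $\R^p$ are
bounded above, and bounded below in a neighbourhood of the origin, uniformly for
fixed $p$ \cite[Theorem 5.14]{LV}. Since $\ln g$ is concave, it follows that
\begin{equation}\label{lip}
 |g(z)-g(0)|\le C(p)\,|z|,\qquad z\in\R^p .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{T3}.} Consider a sequence of pairs $(X,k)$,
scaled so that $2\sum_if_i(0)=1$, along which $k\max_if_i(0)\to0$. It is enough
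to show that $k^{-1}\E\omin{k}_i|X_i|\to1$ along a subsequence. Put
$\alpha_i=1/\sigma_i$ and $Z_i=\alpha_iX_i$. By \eqref{dens2} we have
$\alpha_i\le20f_i(0)$, so $\sum_i\alpha_i\le10$ and $k\max_i\alpha_i\to0$.

Fix $p$. For an ordered tuple ${\bf i}=(i_1,\dots,i_p)$ of distinct indices let
$g_{\bf i}$ be the density of the isotropic vector $(Z_{i_1},\dots,Z_{i_p})$. Put
$$
 \Sigma_p=2^p\sum_{\bf i}\alpha_{i_1}\cdots\alpha_{i_p}\,g_{\bf i}(0).
$$
Then $\Sigma_1=1$, and we claim that $\Sigma_p\to1$. Fix $\rho\in(0,1)$, and let
$\psi(z)=\rho^{-1}(1-|z|/\rho)_+$ and $W=2\sum_i\alpha_i\psi(Z_i)$. We have
$0\le W\le20/\rho$, and by \eqref{kls}
$\Var W\le4\kappa\rho^{-4}\sum_i\alpha_i^2\to0$. Hence $\E W^p-(\E W)^p\to0$.
In the expansion of $W^p$ the terms with a repeated index contribute $o(1)$.
Since $\int\psi=1$, inequality \eqref{lip} gives
$$
 \E W^p=\Sigma_p+O_p(\rho)+o(1),\qquad \E W=1+O(\rho).
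$$
As $\rho$ is arbitrary, the claim follows.

Now fix $v>0$ and let $S=\#\{i:|X_i|\le vk\}=\#\{i:|Z_i|\le vk\alpha_i\}$.
By \eqref{lip} again,
\begin{equation}\label{fact}
 \E\,S(S-1)\cdots(S-p+1)=(vk)^p\big(\Sigma_p+o(1)\big)=(vk)^p\big(1+o(1)\big).
\end{equation}
Passing to a subsequence, we may assume that $k\to\infty$ or that $k$ is constant.
In the first case, \eqref{fact} with $p=1,2$ shows that $S/k\to v$ in
probability, for every $v$. So $k^{-1}\omin{k}_i|X_i|\to1$ in probability. In the
second case, $S$ converges in law to a Poisson variable with mean $vk$, for
every $v$. So $\omin{k}_i|X_i|$ converges in law to a sum of $k$ independent
standard exponential variables, which has mean $k$.

Finally, \eqref{fact} with $p=1$ and $v=2$ shows that eventually $q_k\le2k$. By
\eqref{mom}, the variables $k^{-1}\omin{k}_i|X_i|$ are bounded in $L_2$.
Therefore their means converge to $1$ in both cases.
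\eop

The next proof follows the scheme of \cite{LT1}. It combines the partitions of
\cite{GLSW1} with the majorization argument of \cite{MZ}.

\medskip

\noindent{\bf Proof of Corollary~\ref{KL}.} For $a\in(0,\infty)^n$ let
$$
 \Theta(a)=\min\sum_{j=1}^k\Big(\sum_{i\in A_j}a_i^{-1/2}\Big)^{-2},
$$
the minimum being over disjoint nonempty sets $A_1,\dots,A_k$. Power means of
negative order are concave, so $\Theta$ is concave. It is also invariant under
permutations. Let $a$ and $a'$ be the vectors of variances of $X$ and $Y$. Then
$a'$ is the image of $a$ under the doubly stochastic matrix $(O_{ij}^2)$, so
$\Theta(a)\le\Theta(a')$.

We have $\sum_{j\le k}\omin{j}_iX_i^2\le\sum_{j\le k}\min_{i\in A_j}X_i^2$.
Applying \eqref{mom} and \eqref{qest} to each minimum on the right, we get
$\E\sum_{j\le k}\omin{j}_iX_i^2\le C\,\Theta(a)$.

To estimate the other side, put $s_i=\sqrt{a_i'}$ and choose $\tau>0$ with
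$\sum_i\min\{1,\tau/s_i\}=k$. Let $B=\{i:s_i\le\tau\}$ and
$m=k-\#B=\sum_{i\notin B}\tau/s_i$. The terms of the last sum are less than $1$.
They can be collected into groups with sums in $[1/2,1)$, leaving a remainder
less than $1/2$, and there are then at least $m$ groups. Using $m$ of these
groups and the singletons from $B$, we obtain
$\Theta(a')\le\sum_{i\in B}s_i^2+4m\tau^2$.

Let $t=\tau/4$. We have
$$
 \sum_{j\le k}\omin{j}_iY_i^2\ge\sum_{i=1}^n\min\{Y_i^2,t^2\}-(n-k)t^2 .
$$
By \eqref{dens1}, $\E\min\{Y_i^2,t^2\}$ is at least $s_i^2/32$ for $i\in B$, and at
least $t^2(1-2t/s_i)$ for $i\notin B$. Hence
$$
 \E\sum_{j\le k}\omin{j}_iY_i^2\ge\frac1{32}\Big(\sum_{i\in B}s_i^2+m\tau^2\Big)
 \ge\frac{\Theta(a')}{128}\ge\frac{\Theta(a)}{128},
$$
which completes the proof.
\eop

\noindent{\bf Proof of Corollary~\ref{sym}.} By Jensen's inequality and
\eqref{mom},
$$
 \E\|X\|\ge\big\|(\E\omin{k}_i|X_i|)_{k\le n}\big\|\ge c\,\|(q_k)_{k\le n}\|.
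$$
For the converse put $\tau_\ell=q_{n-\ell+1}$, so that
$\sum_i\PP\{|X_i|>\tau_\ell\}=\ell-1/2$. Let $5\ell\le n$. By \eqref{dens1}, fewer
than $2\ell$ indices have $\sigma_i>4\tau_\ell$. By Markov's inequality,
Lemma~\ref{dist} applies to the other coordinates with $m=2\ell$, $t=\tau_\ell$
and $u=s\tau_\ell$. It gives
$$
 \PP\Big\{\omax{(5\ell)}_i|X_i|>(1+s)\tau_\ell\Big\}\le\frac{32\kappa}{s^2\ell},\qquad s>0.
$$
Let $W$ be the largest of $\max_i|X_i|/\tau_1$ and the ratios
$\omax{(5\ell)}_i|X_i|/\tau_\ell$, where $\ell=1,2,4,\dots$ and $5\ell\le n$. Summing
the last estimate over these $\ell$ and using \eqref{mom} for the maximum, we get
$\E W\le C$. For every $m\le n$ we have
$\omax{m}_i|X_i|\le W\tau_{\lceil m/10\rceil}$. Hence
$\|X\|\le10\,W\|(q_k)_{k\le n}\|$.
\eop

\section{Examples}\label{examples}

In this section we check the assertions of the remark after Theorem~\ref{T1}.

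\medskip

\noindent{\bf The dependence on $L$.} Let $X=(\xi,\dots,\xi)$, where $\xi$ is
symmetric and $\PP\{|\xi|>t\}=e^{-t}$. Then $L=n$, and every order statistic
equals $|\xi|$ and has mean $1$. On the other hand $q_1\le1/n$ and $q_n=\ln(2n)$.
So both $L$ and $\ln(eL)$ are needed in \eqref{mom}. The case $n=1$ shows that
the rate $1/s$ in \eqref{low} cannot be improved.

\medskip

\noindent{\bf The upper tail.} Let $n\ge2$, let $\zeta$ be uniform on the simplex
$\{z\in[0,\infty)^n:\sum_iz_i=n\}$, and let $W$ be an independent standard
exponential variable. Put
$$
 Y_i=\zeta_i+W/\sqrt{n+1},\qquad X=Y-\E Y .
$$
We have $\E\zeta_i=1$, $\Var\zeta_i=(n-1)/(n+1)$, and
$\Cov(\zeta_i,\zeta_j)=-1/(n+1)$ for $i\ne j$. So $X$ is a centered log-concave
vector with uncorrelated coordinates and $\sigma_i\le1$. By \eqref{qest},
$q_1(X)\le100/n$. Since $X_i\ge-1+(W-1)/\sqrt{n+1}$ for all $i$,
$$
 \PP\Big\{\min_i|X_i|>1\Big\}\ge\exp\big(-1-2\sqrt{n+1}\,\big).
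$$
Taking $s=cn$ and $p=\sqrt n$, we see that the exponent $\sqrt s$ in \eqref{up}
and the factor $p^2$ in \eqref{mom} are of the right order, even for $L=1$.

\medskip

\noindent{\bf The centering.} The vector $Y$ above is log-concave with
uncorrelated coordinates, and $\E\min_i|Y_i|\ge1/\sqrt{n+1}$. For $t\le n^{-1/2}$,
$$
 \PP\{|Y_i|\le t\}\ge\PP\{\zeta_i\le t/2\}\ \PP\{W\le t\sqrt{n+1}/2\}\ge c\,t^2\sqrt n .
$$
Thus $q_1(Y)\le Cn^{-3/4}$ for large $n$, and the upper estimate in \eqref{mom}
fails for $Y$.

\end{document}
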